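\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\len}{len}
\newcommand\G{\Gamma}
\newcommand\E{\mathcal E}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fS{\mathfrak S}
\newcommand\pull{\widetilde p^{\,*}}

\begin{document}

\title{A short proof of the Miller--Schmid pairing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid showed how to integrate an automorphic distribution on a flag variety over the arithmetic
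quotient of a subgroup that has an open orbit. We reprove their theorem, together with the decay estimate on
which it rests. Beyond the covering of an arithmetic quotient by Siegel sets, that estimate needs only a
partition of unity, the mean value theorem, and the fact that a nonzero lattice vector cannot be short.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of what is known about automorphic $L$-functions comes from writing them as integrals of cusp forms,
often against an Eisenstein series, and often with a further integration over a unipotent group. Such formulas
are hardest to use at the real place, where one must choose vectors and evaluate the resulting local
integrals. Miller and Schmid avoid the choice by integrating automorphic distributions instead of automorphic
forms \cite{RS}. The main theorem of \cite{pairings} gives these integrals a meaning. After smoothing along the
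subgroup of integration the integrand decays rapidly, and its integral does not depend on the smoothing.

The difficulty lies in the decay. Because of the unipotent integration, it is needed on sets larger than Siegel
sets, a problem that Jacquet and Shalika \cite{JS} solved for the exterior square integral. The proof in
\cite{pairings} expresses the integrand through a matrix coefficient of an admissible representation, compares
the Siegel sets of nested reductive groups (on this point see \cite[\S4]{Orr}), and then quotes theorems 4.7
and 5.13 of the companion paper \cite{decay}. That paper first proves decay on Siegel sets, and extends it to
the larger sets by applying reduction theory to suitably chosen finite dimensional representations. A later
route to convergence is due to Beuzart-Plessis \cite[appendix]{BP}, who develops a theory of norms on adelic
quotients. Combined with the classical decay theorem, it shows that cusp forms are integrable along any subgroup
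with quasi-affine quotient.

The proof given here uses none of these results, and it does not assume the decay of cusp forms on Siegel sets.
We smooth by an ordinary test function on the ambient group and measure growth by word length. This removes the
infinite dimensional representation theory and the comparisons of norms. The unipotent group $U$ is handled by
one observation: if a vector in the Lie algebra of its normalizer is wedged with a basis of its own Lie algebra,
the result is fixed by $U$. Such vectors show at once that a point far out on a split torus lies deep in a
cusp, and stays there when multiplied by any element of $U$. The cuspidal and partially cuspidal cases become
a single case, and all bounds are visibly uniform in families.

Several ingredients are borrowed. The formula in lemma~\ref{lem:omega}, and the use of translation invariance
to remove the smoothing, come from \cite{pairings}. Lemma~\ref{lem:growth} adapts the usual proof that Banach
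representations have moderate growth \cite[2.A.2]{Wallach}. Lemma~\ref{lem:mean} is the classical exchange of
derivatives for decay, as in \cite[chapter I]{HC} and \cite[I.2.10]{MW}, done without filtering the unipotent
group and without Fourier series. Detecting cusps by rational vectors is an old device of reduction theory
\cite[\S\S14--16]{Borel}, used also in \cite{decay}, and lemma~\ref{lem:wedge} can be viewed as an explicit
case of the comparison in \cite{BP}. All four lemmas are proved below.

\section{Statement of the theorem}\label{sec:statement}

We keep the setting, and most of the notation, of \cite{pairings}. Let $G\subset H$ be finite covers of the
groups of real points of two reductive linear $\Q$-groups, the inclusion being defined over $\Q$. We assume that
$H$ has compact center.\footnote{For disconnected $H$ this refers to the identity component. No other reading
is possible: for $G=H$ equal to the split group $O(1,1)$, whose center is finite, the constant $1$ is vacuously
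cuspidal but not integrable.} Fix an arithmetic subgroup $\G_H\subset H$, and put $\G_L=\G_H\cap L$ for any
subgroup $L$. German letters denote Lie algebras. Left and right translation are written
$\ell(h)f(x)=f(h^{-1}x)$ and $r(h)f(x)=f(xh)$. If $N$ is a connected unipotent $\Q$-subgroup, the quotient
$\G_N\backslash N$ is compact, and we give it total mass one.

Let $P\subset H$ be a parabolic subgroup, not necessarily rational, and $\mu:P\to GL(E)$ a finite dimensional
complex representation. They determine a vector bundle $\E$ over the compact manifold $Y=H/P$. Its space of
distribution sections, $C^{-\infty}(Y,\E)$, consists of the $E$-valued distributions $\sigma$ on $H$ with
\begin{equation}\label{law}
\sigma(hp)\ =\ \mu(p)^{-1}\sigma(h)\qquad(p\in P).
\end{equation}
We write distributions as if they were functions, and use Haar measure to pair them with test functions. The
object to be integrated is an automorphic distribution, that is, a $\G_H$-invariant element
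$\tau\in C^{-\infty}(Y,\E)$.

The integration involves $G$ and a connected unipotent subgroup $U\subset H$, possibly trivial, normalized by
$G$ and subject to these conditions:
\begin{equation}\label{hyp}
\begin{aligned}
\text{a)}\ \ &\text{some $\Q$-parabolic $P_U\subset H$ has $U$ as its unipotent radical;}\\
\text{b)}\ \ &\text{$P_U$ has a Langlands decomposition $M_UA_UU$ with $G\subset M_U$;}\\
\text{c)}\ \ &\text{the $UG$-orbit of some point $sP\in Y$ is open;}\\
\text{d)}\ \ &\text{Haar measure on $U$ is invariant under conjugation by $G$.}
\end{aligned}
\end{equation}
By c), the map
\begin{equation}\label{rho}
\rho:\ UG\times P\ \longrightarrow\ H,\qquad \rho(x,p)=xsp,
\end{equation}
is a submersion, so distributions can be pulled back along it. If $\sigma$ satisfies (\ref{law}), then
$\mu(p)\sigma(xsp)$ does not depend on $p$. It is therefore a distribution on $UG$, which we denote by
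$\sigma(xs)$. Fix a linear form $q\in E^*$ invariant under $P\cap s^{-1}UGs$, and a character $\psi$ of $U$
which is trivial on $\G_U$, hence unitary, and invariant under conjugation by $G$. Define
\begin{equation}\label{defs}
(\pull\sigma)(x)\ =\ q\bigl(\sigma(xs)\bigr),\qquad
(A_\psi\tau)(h)\ =\ \int_{\G_U\backslash U}\overline{\psi(u)}\,\tau(uh)\,du .
\end{equation}

The cuspidality hypothesis refers to a factorization $H=H_1\times H_2$ over $\Q$, in which $H_2=\{e\}$ is
allowed:
\begin{equation}\label{cusp}
\begin{aligned}
&\text{the projection $G\to H_1$ has finite kernel, and}\ \ \int_{\G_N\backslash N}\tau(nh)\,dn=0\\
&\text{for the unipotent radical $N\neq\{e\}$ of any $\Q$-parabolic of $H_1$.}
\end{aligned}
\end{equation}
For $H_2=\{e\}$ this says that $\tau$ is cuspidal. For general $H_2$ it includes the partially cuspidal case of
\cite{pairings}, where the projection to $H_2$ is required to have finite kernel as well.

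Below, $\|g\|$ is the operator norm in any fixed finite dimensional representation of $G$. An element of $G$ is
rational if it lies over a $\Q$-point, and $\ll$ means inequality up to a constant factor.

\begin{thm}[Miller--Schmid]\label{mainthm}
For $\phi\in C_c^\infty(G)$, let
\[
F_\phi\ =\ \int_G\phi(g)\,r(g)\,\pull(A_\psi\tau)\,dg .
\]
\begin{itemize}
\item[\rm a)] $F_\phi$ is a smooth, left $\G_G$-invariant function on $UG$. For $u\in U$ it satisfies
$r(u)F_\phi=\psi(u)F_\phi$ and $\ell(u)F_\phi=\overline{\psi(u)}F_\phi$.
\end{itemize}
Under the hypothesis {\rm(\ref{cusp})} the following also hold.
\begin{itemize}
\item[\rm b)] $F_\phi$ decays rapidly in every cusp: given a Siegel set $\fS\subset G$, a rational $c\in G$ and
$\kappa>0$, one has $|F_\phi(ucg)|\ll\|g\|^{-\kappa}$ for $u\in U$, $g\in\fS$.
\item[\rm c)] The integral $I(\phi)=\int_{\G_G\backslash G}F_\phi(g)\,dg$ converges absolutely. It has the same
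value for all $\phi$ with $\int_G\phi\,dg=1$.
\item[\rm d)] If $\tau=\tau_z$ is holomorphic in a parameter $z$, then so is $I(\phi)$.
\end{itemize}
\end{thm}

In d), holomorphy means that the value of $\tau_z$ on each test function is holomorphic. For Eisenstein
distributions the bundle $\E$ moves with the parameter \cite[\S3]{mirabolic}. We therefore also allow $q$ and
$\mu$ to be holomorphic in $z$, with $\mu_z(p)$ smooth in $(z,p)$.

An example from \cite{pairings} shows where the work lies. Take $H_1=SL^{\pm1}(2n,\R)$ and
$G=H_2=SL^{\pm1}(n,\R)$. Map $G$ to $H_1$ by $g\mapsto\operatorname{diag}(g,g)$, and let $U$ be the unipotent
radical of the $(n,n)$ parabolic of $H_1$. If $\tau$ is a cuspidal distribution on $H_1$ times a suitable
Eisenstein distribution on $H_2$, then $I(\phi)$ is the exterior square integral. A large diagonal element
$a\in G$ contracts some directions of $U$ and expands others. Thus $a^{-1}ua$ is unbounded even when $u$ is
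bounded, and decay at the point $a$ does not directly give decay at $ua$.

\section{Smoothing the distribution}\label{sec:smoothing}

This section makes no use of cuspidality. We begin with part a) of the theorem. The distribution $A_\psi\tau$ is
$\G_G$-invariant, because conjugation by $\G_G$ preserves $\G_U$, $\psi$ and $du$. It also satisfies
$(A_\psi\tau)(uh)=\psi(u)(A_\psi\tau)(h)$. In the coordinates $UG\simeq U\times G$ we thus have
$\pull(A_\psi\tau)(ug)=\psi(u)T(g)$, for a left $\G_G$-invariant distribution $T$ on $G$, and
\begin{equation}\label{Fformula}
F_\phi(ug)\ =\ \psi(u)\int_G T(gg_1)\,\phi(g_1)\,dg_1 .
\end{equation}
This function is smooth. Its transformation laws follow from the formula, since $G$ fixes $\psi$. That proves a).

To estimate $F_\phi$ we pass to functions on $H$. For a test function $v\in C_c^\infty(H,E^*)$, put
\begin{equation}\label{Phi}
\Phi_v(h)\ =\ \int_H\langle\tau(hy),v(y)\rangle\,dy\ =\ \langle\tau,\ell(h)v\rangle .
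\end{equation}
Then $\Phi_v$ is smooth and left $\G_H$-invariant, and
\begin{equation}\label{equiv}
r(y)\Phi_v=\Phi_{\ell(y)v}\quad(y\in H),\qquad r(X)\Phi_v=\Phi_{\ell(X)v}\quad(X\in\fh).
\end{equation}

\begin{lem}\label{lem:omega}
There is a continuous linear map $\phi\mapsto\omega_\phi$ from $C_c^\infty(G)$ to $C_c^\infty(H,E^*)$,
independent of $\tau$, such that
\[
F_\phi(g)\ =\ \int_{\G_U\backslash U}\overline{\psi(u)}\,\Phi_{\omega_\phi}(ug)\,du\qquad(g\in G).
\]
\end{lem}

\begin{proof}
Choose $\eta\in C_c^\infty(U)$ with $\int\eta\psi\,du=1$, and a compactly supported smooth measure $d\beta$ of
mass one on $P$. Put $f(ug)=\eta(u)\phi(g)$ and $dx=du\,dg$. Define $\omega_\phi\,dy$ as the direct image of the
$E^*$-valued measure
\begin{equation}\label{omega}
f(x)\,\bigl(q\circ\mu(p)\bigr)\,dx\,d\beta(p)
\end{equation}
under the submersion (\ref{rho}). Direct image under a submersion is a continuous operation on compactly
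supported smooth measures, and the pullback of distributions is by definition its transpose. Hence, for
$\sigma\in C^{-\infty}(Y,\E)$,
\[
\langle\sigma,\omega_\phi\rangle\ =\ \iint f(x)\,q\bigl(\mu(p)\sigma(xsp)\bigr)\,dx\,d\beta(p)
\ =\ \int f(x)\,(\pull\sigma)(x)\,dx .
\]
Take $\sigma=\ell(g^{-1})A_\psi\tau$. The left side is then the integral in the lemma. On the right,
$(\pull\sigma)(ug_1)=\psi(u)T(gg_1)$, so we get $F_\phi(g)$ by (\ref{Fformula}).
\end{proof}

Fix norms $|\cdot|$ on $\fh$ and $E^*$. Let $\|v\|_k$ be the supremum of $|\ell(X_1)\cdots\ell(X_j)v(y)|$ over
$y\in H$, $0\le j\le k$ and $|X_i|\le1$, so that $\|\ell(X)v\|_k\le|X|\,\|v\|_{k+1}$. Since $H$ has finitely many
components, it is generated by a compact symmetric neighborhood $S$ of $e$. Let $\len(h)$ be the least $j\ge 0$
with $h\in S^j$. This function is subadditive and bounded on compact sets. From $\exp X=(\exp(X/j))^j$ we get
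\begin{equation}\label{len}
\len(\exp X)\ \ll\ 1+|X|\qquad(X\in\fh).
\end{equation}

\begin{lem}\label{lem:growth}
For each compact $\Omega\subset H$ there exist $k$ and $b>0$ such that
\[
|\Phi_v(h)|\ \ll\ e^{b\len(h)}\,\|v\|_k
\]
for all $h\in H$ and all $v$ supported in $\Omega$.
\end{lem}

\begin{proof}
As $Y$ is compact, we may enlarge $\Omega$ so that its interior $\Omega^\circ$ satisfies $\Omega^\circ P=H$.
Since $\tau$ is a distribution, there exist $C$ and $k$ with
\begin{equation}\label{order}
|\langle\tau,v\rangle|\ \le\ C\,\|v\|_k\qquad\text{for $v$ supported in $\Omega$.}
\end{equation}
Cover $S\Omega$ by finitely many sets $\Omega^\circ p_i$, with $p_i\in P$, and choose
$\chi_i\in C_c^\infty(\Omega^\circ p_i)$ with $\sum\chi_i=1$ on $S\Omega$. For $h\in S$, split $\ell(h)v$ into
the pieces $\chi_i\,\ell(h)v$, and use (\ref{law}) to move each piece back into $\Omega$. This gives
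$\Phi_v(xh)=\Phi_{v'}(x)$ for all $x\in H$, where
\[
v'(y)\ =\ {\sum}_i\ \chi_i(yp_i)\ v(h^{-1}yp_i)\circ\mu(p_i)^{-1}.
\]
The function $v'$ is again supported in $\Omega$, and $\|v'\|_k\le e^b\|v\|_k$, with $b$ independent of $v$ and
of $h\in S$. For arbitrary $h\in H$, repeat this step $\len(h)$ times and apply (\ref{order}).
\end{proof}

\section{Decay and convergence}\label{sec:decay}

We now assume (\ref{cusp}). Until the end of the proof of proposition~\ref{prop:decay}, $v$ ranges over the test
functions supported in a fixed compact set $\Omega$, and $k$, $b$ are as in lemma~\ref{lem:growth}. The vanishing
of constant terms is used only in the next lemma.

\begin{lem}\label{lem:mean}
Let $N\ne\{e\}$ be the unipotent radical of a $\Q$-parabolic of $H_1$. For each integer $m\ge0$,
\[
|\Phi_v(h)|\ \ll\ e^{b\len(h)}\ \bigl\|\Ad(h^{-1})|_{\fn}\bigr\|^m\ \|v\|_{k+m}\qquad(h\in H).
\]
\end{lem}

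\begin{proof}
Choose a closed ball $B\subset\fn$ around $0$ with $N=\G_N\exp B$. Fix $h$, and put
$M(v)=\max_{n\in N}|\Phi_v(nh)|$. By (\ref{cusp}), the function $n\mapsto\Phi_v(nh)$ has mean zero on
$\G_N\backslash N$. Its absolute value is therefore at most the diameter of its image, so
\[
M(v)\ \le\ 2\sup_{X\in B}\bigl|\Phi_v(\exp(X)h)-\Phi_v(h)\bigr|
\ \le\ 2\sup_{X\in B}M\bigl(\ell(\Ad(h^{-1})X)\,v\bigr).
\]
The second inequality is the mean value inequality for $t\mapsto\Phi_v(\exp(tX)h)$, whose derivative is given by
(\ref{equiv}). Apply this $m$ times. Then use the bound $M(v')\ll e^{b\len(h)}\|v'\|_k$, which
lemma~\ref{lem:growth} provides for every $v'$ supported in $\Omega$.
\end{proof}

Next we deal with $U$. Choose a lattice in the rational points of $\fh_1$, and a subgroup $\G_1$ of finite index
in $\G_{H_1}$ which preserves it. The group $H$ acts on the exterior algebra $\bigwedge\fh_1$, with $H_2$ acting
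trivially, and $\G_1$ preserves the induced lattice $\Lambda\subset\bigwedge\fh_1$.

\begin{lem}\label{lem:wedge}
Let $\fa\subset\fg$ be the Lie algebra of a $\Q$-split torus, and let $D_1\subset H_1$ be compact. For $u\in U$,
$X\in\fa$ and $Z\in\fh_1$,
\[
u\exp X\ \in\ \G_1\exp(Z)\,D_1H_2\quad\Longrightarrow\quad|X|\ \ll\ 1+|Z| .
\]
\end{lem}

\begin{proof}
We may assume $\fa\neq0$. The Lie algebra of $P_U$ is a sum $\fp_1\oplus\fp_2$ of rational parabolic subalgebras
of the two factors, and likewise $\fu=\fu_1\oplus\fu_2$. Let $L$ be the connected reductive $\Q$-group, with Lie
algebra $\fl=\fp_1/\fu_1$, obtained by dividing the first parabolic by its unipotent radical. By (\ref{hyp}b), the
differential of any $\Q$-character of the identity component of $P_U$ vanishes on $\fa$. This has two consequences.

First, $\fa$ acts on $\fu_1$ with trace zero. Second, $\fa$ acts faithfully on $\fl$. Indeed, the kernel is the
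Lie algebra of a $\Q$-split subtorus. Its image in $L$ is a central split torus killed by all $\Q$-characters of
$L$, and so is trivial. Its projection to $H_1$ is then both a torus and unipotent, hence trivial. Since $G\to H_1$
has finite kernel, the subtorus itself is trivial.

Choose rational vectors $V_j\in\fp_1$ whose images form a basis of $\fl$ consisting of eigenvectors for $\fa$,
with weights $\lambda_j$. These weights have no common zero other than $0$, and their sum vanishes because $\fl$
is reductive. So $\max_j\lambda_j(X)>0$ for $X\ne0$, and by homogeneity
\begin{equation}\label{weights}
|X|\ \ll\ {\max}_j\,\lambda_j(X)\qquad(X\in\fa).
\end{equation}

Let $w$ be the wedge product of a rational basis of $\fu_1$, with $w=1$ if $\fu_1=0$. Put $w_j=V_j\wedge w$. These
vectors are nonzero, and after rescaling they lie in $\Lambda$. Both $U$ and $\exp\fa$ fix $w$, the group $U$ acts
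trivially on $\fl$, and $w_j$ depends only on the class of $V_j$ in $\fl$. Hence
$u\exp(X)\,w_j=e^{\lambda_j(X)}w_j$. If $u\exp X\in\gamma\exp(Z)\,yH_2$, with $\gamma\in\G_1$ and $y\in D_1$, it
follows that
\[
e^{\lambda_j(X)}\,\gamma^{-1}w_j\ =\ \exp(Z)\,y\,w_j .
\]
The length of $\gamma^{-1}w_j$ is bounded below, since it is a nonzero vector of $\Lambda$. The right side has
length $\ll e^{C|Z|}$, for a constant $C$. Taking logarithms and using (\ref{weights}), we obtain the lemma.
\end{proof}

We quote the following from reduction theory \cite[\S\S12, 13, 15]{Borel}. Let $G'$ be either $G$ or $H_1$. Any
arithmetic quotient of $G'$ is covered by finitely many sets $c\,\fS$, with $c$ rational and $\fS$ a Siegel set.
A Siegel set has the form $\Theta A_tK$. Here $K$ is compact, $A_t$ is a translate of the positive chamber in a
maximal $\Q$-split torus, and $\bigcup_{a\in A_t}a^{-1}\Theta a$ is relatively compact. Conjugating the torus by
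$c$, we see that
\begin{equation}\label{siegel}
c\,\fS\ \subset\ \exp(\ft)\,D,
\end{equation}
where $\ft$ is the Lie algebra of a maximal $\Q$-split torus of $G'$, and $D\subset G'$ is compact. Finite covers
and additional components only enlarge $D$.

\begin{prop}\label{prop:decay}
Let $\fa\subset\fg$ be the Lie algebra of a $\Q$-split torus. For each $\kappa>0$ there exists $m$ such that
\[
|\Phi_v(u\exp X)|\ \ll\ e^{-\kappa|X|}\,\|v\|_{k+m}\qquad(u\in U,\ X\in\fa).
\]
\end{prop}

\begin{proof}
By $\G_U$-invariance we may keep $u$ in a compact set. Write $u\exp X=x_1x_2$, with $x_i\in H_i$. Then
$\len(x_2)\ll1+|X|$ by (\ref{len}). Reduction theory for $\G_1\backslash H_1$ gives $x_1=\gamma\exp(Z)\,y$. Here
$\gamma\in\G_1$, the element $y$ lies in a fixed compact set $D_1\subset H_1$, and $Z$ lies in one of finitely many
subalgebras $\ft$ as in (\ref{siegel}). Put $h=\exp(Z)\,y\,x_2$. Then $\Phi_v(u\exp X)=\Phi_v(h)$, and
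lemma~\ref{lem:wedge} gives
\begin{equation}\label{compare}
|X|\ \ll\ 1+|Z|,\qquad\text{hence}\qquad\len(h)\ \ll\ 1+|Z| .
\end{equation}
If $Z=0$, the estimate now follows from lemma~\ref{lem:growth}.

Otherwise, order the roots of $\ft$ in $\fh_1$ so that $Z$ is dominant, and let $\alpha$ be a simple root with
$\alpha(Z)$ maximal. The simple roots form a basis of $\ft^*$, because $H_1$ has compact center. Hence
$\alpha(Z)\ge\epsilon|Z|$, for a fixed $\epsilon>0$. The root spaces of the positive roots that involve $\alpha$
span the Lie algebra $\fn$ of the unipotent radical of a maximal $\Q$-parabolic of $H_1$. Each of these roots is at
least $\epsilon|Z|$ on $Z$, and $x_2$ acts trivially on $\fh_1$, so
\[
\bigl\|\Ad(h^{-1})|_{\fn}\bigr\|\ \ll\ e^{-\epsilon|Z|}.
\]
Only finitely many $\fn$ occur. Lemma~\ref{lem:mean} and (\ref{compare}) therefore give
\[
|\Phi_v(h)|\ \ll\ e^{(b'-m\epsilon)|Z|}\,\|v\|_{k+m},
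\]
with $b'$ independent of $m$. Take $m$ large and use (\ref{compare}) once more.
\end{proof}

We can now finish the proof of theorem~\ref{mainthm}. Given $c$ and $\fS$, use (\ref{siegel}) to write
$c\,\fS\subset\exp(\fa)D\subset G$. Let $\fa_0$ be a lattice in the vector space $\fa$. After enlarging $D$ we
have $c\,\fS\subset\exp(\fa_0)D$. Let $\phi$ range over the test functions supported in a fixed compact subset of
$G$. The functions $v=\ell(y)\omega_\phi$, for $y\in D$, are then supported in one compact set $\Omega$. Apply the
proposition to them. By (\ref{equiv}) and lemma~\ref{lem:omega}, for each $\kappa$ there exists $j$ such that
\begin{equation}\label{final}
|F_\phi(\exp(X)\,y)|\ \ll\ e^{-\kappa|X|}\,\|\phi\|_{C^j}\qquad(X\in\fa,\ y\in D).
\end{equation}
If $cg=\exp(X)\,y$, then $\|g\|\ll e^{C|X|}$ for a constant $C$. Since $|F_\phi|$ is left $U$-invariant, this
proves b).

The sets $\exp(X)D$ all have the same finite volume, and $\sum_{X\in\fa_0}e^{-|X|}$ converges. Finitely many sets
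$c\,\fS$ cover $\G_G\backslash G$. So (\ref{final}) shows that $I(\phi)$ converges absolutely, and that $I$ is a
distribution on $G$. It is left invariant, because $F_{\ell(g)\phi}=r(g)F_\phi$ and the measure on
$\G_G\backslash G$ is right invariant. A left invariant distribution on a Lie group has vanishing first
derivatives, so it is a locally constant function, and by invariance a constant. Thus $I(\phi)$ is a fixed multiple
of $\int_G\phi\,dg$, which proves c).

For d), let $z$ range over a compact set. By the Banach--Steinhaus theorem, (\ref{order}) holds for all $\tau_z$
with the same $C$ and $k$. The constants in lemma~\ref{lem:growth}, and hence those in
proposition~\ref{prop:decay}, depend on $\tau$ and $\mu$ only through $C$, $k$ and the norms of the finitely many
matrices $\mu(p_i)^{-1}$. By (\ref{omega}), $\omega_\phi=\omega_{\phi,z}$ is a holomorphic family of test functions
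supported in a fixed compact set; it is constant if $\mu$ and $q$ are. So (\ref{final}) holds uniformly in $z$. The
function $\langle\tau_z,\ell(h)\omega_{\phi,z'}\rangle$ is locally bounded in $(z,z',h)$, and separately, hence
jointly, holomorphic in $(z,z')$. Setting $z'=z$ and using lemma~\ref{lem:omega}, we find that $F_\phi(g)$ is
holomorphic in $z$. The uniform bound (\ref{final}), dominated convergence and Morera's theorem give the same for
$I(\phi)$. \qed

\end{document}
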